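\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{propA}{Proposition A}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}

\title{Vertex expansion of random abelian Cayley graphs\\ beyond the spectral bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ consist of $t$ random elements of an abelian group of order $N$, where $t$ is at least a fixed power of $N$. The eigenvalue method shows that small sets $A$ satisfy $|A+S|\ge ct|A|/\log N$. We remove the logarithm and find the correct order of the expansion for all sets of size up to $\min\{(Nt)^{1/2}t^{-\eta},N/t\}$, for any fixed $\eta>0$. For $t\ge N^{1/3+\varepsilon}$ this is the whole range in which expansion of order $t$ is possible. For each smaller polynomial degree it is not the whole range, but it passes $\sqrt N$ by a power of $N$. The main tool is an estimate for products of independent random character sums, obtained by removing the few large summands from one factor at a time. For smaller sets we also find the exact constant.
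\end{abstract}

\section{Introduction}\label{s:intro}

Let $G$ be an abelian group of order $N$, and let $s_1,\dots,s_t$ be independent uniform elements of $G$. Put $S=\{s_1,\dots,s_t\}$. In the Cayley graph with edges $x\to x+s_i$, the neighbourhood of a set $A$ is $A+S$. Our subject is the expansion profile
\begin{equation}\label{e:phi}
\varphi(a)=\min_{1\le |A|\le a}\frac{|A+S|}{t|A|}.
\end{equation}
Clearly $\varphi\le1$, and $\varphi(a)$ can stay away from $0$ only if $a=O(N/t)$. A random $t$-regular graph expands all sets of this size by a factor of order $t$; see \cite{HLW}. The question is whether a random abelian Cayley graph does the same when $t$ is a power of $N$. The usual union bound over $A$ is not available, because there are only $N^t$ outcomes, while $|A|$ may be far larger than $t$.

The standard substitute is the spectrum. Define
\[
(Tf)(x)=\sum_{i=1}^t f(x-s_i),\qquad
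\kappa(a)=\max_{1\le|\supp f|\le a}\frac{\|Tf\|_2^2}{t\|f\|_2^2},
\]
where norms refer to counting measure. The function $T\ind_A$ has sum $t|A|$ and support $A+S$. The Cauchy--Schwarz inequality therefore gives, as in Tanner \cite{Tanner},
\begin{equation}\label{e:CS}
\varphi(a)\ge1/\kappa(a).
\end{equation}
The eigenvalues of $T$ are the character sums $\sum_i\chi(s_i)$. With high probability the nontrivial ones are $O(\sqrt{t\log N})$, which is the abelian case of the theorem of Alon and Roichman \cite{AR}. Hence $\varphi(N/t)\ge c/\log N$. The logarithm in the eigenvalue bound cannot be removed; see the Appendix.

A second method is to bound pointwise the number $r(x)$ of pairs $i\ne j$ with $s_i-s_j=x$. This gives $\kappa(a)\le 1+a\max_x r(x)/t$. If $t\ge N^{1/2+\varepsilon}$, then $\max r=O(t^2/N)$, and so $\kappa(N/t)=O(1)$. A bound of this kind underlies LaVictoire's $L^1$ ergodic theorem for random sequences of density $n^{-\alpha}$, $\alpha<1/2$ \cite{LaV}, which builds on Urban and Zienkiewicz \cite{UZ}; see \cite{BCK} for recent work on that problem. If $t\le N^{1/2}$, the pointwise bound only reaches sets of size $O(t)$. Counting longer paths, as in the Moore bound \cite{AHL,HMMP}, does better, but it stops at $\sqrt N$. Indeed, it compares about $t^k$ paths with about $t^{2k}/N$ accidental coincidences, and so it needs $|A|\le\min\{t^k,N/t^k\}$. Related results concern circulant matrices with dense subgaussian entries \cite{KMR} and independent sets in random Cayley graphs \cite{Alon,AP}. We know of no published bound on $\varphi(a)$ better than the spectral one when $t\le N^{1/2-\varepsilon}$ and $a\ge N^{1/2+\varepsilon'}$.

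Commutativity does force some loss. For example, let $A$ consist of the sums of $\ell$ distinct generators. A typical element of $A+S$ then arises in $\ell+1$ ways, so $\varphi(t^\ell)$ is at most about $1/(\ell+1)$. The best one can hope for is thus
\begin{equation}\label{e:goal}
\varphi(a)\asymp\Bigl(1+\frac{\log a}{\log t}\Bigr)^{-1},\qquad 1\le a\le N/t.
\end{equation}
We prove \eqref{e:goal} in full when $t\ge N^{1/3+\varepsilon}$. For every smaller polynomial degree we prove it for $a\le (Nt)^{1/2}t^{-\eta}$. For those degrees we fall short of a complete answer, since sets of size between $\sqrt{Nt}$ and $N/t$ are not covered.

The proof compares a high power of the eigenvalues with a polynomial that is multilinear in the generators. This polynomial is an average of products of independent character sums. We show that such a product obeys a Gaussian-type bound against any family of $\exp(t^{1-\eta})$ test functions, although a single factor need not. That is enough to test the product on all samples of $t^{1-\eta}$ points from $A$.

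Section~\ref{s:results} contains the statements, and Section~\ref{s:proofs} the proofs.

\section{Main results}\label{s:results}

We work under the following condition.

\begin{assumption}\label{a:basic}
The numbers $\Gamma\ge1$ and $\eta\in(0,1/2]$ are fixed, and $N^{1/\Gamma}\le t\le N$.
\end{assumption}

Denote
\begin{equation}\label{e:astar}
\gamma=\frac{\log N}{\log t}\in[1,\Gamma],\qquad
a_*=\min\bigl\{(Nt)^{1/2}t^{-\eta},\ N/t\bigr\}.
\end{equation}
All limits are taken as $N\to\infty$, uniformly in $G$ and $t$. An event holds \emph{with high probability} if its probability tends to $1$.

\begin{theorem}\label{t:main}
Let Assumption~\ref{a:basic} hold. With high probability, every $f:G\to\mathbb C$ with $|\supp f|\le a_*$ satisfies
\begin{equation}\label{e:main}
\|Tf\|_2^2\le\frac{700\gamma}{\eta}\,t\,\|f\|_2^2 .
\end{equation}
In particular, $|A+S|\ge \eta t|A|/(700\gamma)$ whenever $|A|\le a_*$.
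\end{theorem}

\begin{remark}
(1) Inequality \eqref{e:main} also controls the distribution of edges. Put $C=700\gamma/\eta$ and let $|A|\le a_*$. Then the number of edges from $A$ to any set $B$ is at most $(Ct|A||B|)^{1/2}$. Also, at most $Ct|A|/K^2$ vertices receive $K$ or more edges from $A$.

(2) The size $\sqrt{Nt}$ is the limit of our method. Samples of $L$ points handle sets of size up to about $\sqrt{NL}$, and a union bound over such samples needs $L<t$.
\end{remark}

\begin{cor}\label{c:full}
Fix $\varepsilon\in(0,1/2]$ and let $N^{1/3+\varepsilon}\le t\le N$. With high probability,
\[
|A+S|\ge\frac{\varepsilon}{4200}\min\{t|A|,N\}\qquad\text{for all }A\subset G.
\]
\end{cor}

The next result shows that the linear dependence on $\gamma$ in \eqref{e:main} is optimal.

\begin{prop}\label{p:layers}
Let Assumption~\ref{a:basic} hold, and let $\ell\ge0$ be an integer with $t^{\ell}\le N/t$. With high probability, $\varphi(t^\ell)\le(1+o(1))/(\ell+1)$.
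\end{prop}

For sets well below $\sqrt N$ this example is asymptotically extremal. The following statement is of Kruskal--Katona type, and its proof is a count of paths.

\begin{theorem}\label{t:exact}
Let Assumption~\ref{a:basic} hold, and let $\ell\ge0$ be an integer with $t^{2\ell+3}\le N$. If $a\ge t^\ell$ and $a=o(t^{\ell+1})$, then $(\ell+1)\varphi(a)\to1$ in probability.
\end{theorem}

Together these results give \eqref{e:goal} up to $a_*$.

\begin{cor}\label{c:profile}
Let Assumption~\ref{a:basic} hold. With high probability, for all $1\le a\le a_*$,
\[
\frac{\eta}{3500}\le\Bigl(1+\frac{\log a}{\log t}\Bigr)\varphi(a)\le3 .
\]
\end{cor}

\section{Proofs}\label{s:proofs}

Assumption~\ref{a:basic} is in force and $N$ is large. Let $\widehat G$ be the group of characters of $G$, with trivial character $1$, and put $\hat f(\chi)=\sum_xf(x)\chi(x)$.

We write $X\lesssim Y$ if $X\le(\log N)^CY$, where $C$ depends only on $\Gamma$, $\eta$ and other parameters declared fixed. An event holds \emph{with overwhelming probability} if, for each fixed $D$, it fails with probability at most $N^{-D}$ for large $N$. This bound is always uniform in everything that has not been declared fixed. Note that any power of $\log N$ is $t^{o(1)}$.

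\subsection{An auxiliary result}\label{ss:aux}

Let $I_1,\dots,I_m$ be disjoint, nonrandom, possibly empty subsets of $\{1,\dots,t\}$. Put
\begin{equation}\label{e:sigma}
\sigma_j(\chi)=t^{-1/2}\sum_{i\in I_j}\chi(s_i),\qquad \Pi_m=\sigma_1\cdots\sigma_m,\qquad \Pi_0=1.
\end{equation}

\begin{lemma}\label{l:product}
Fix integers $m,b\ge0$. Let $\cW$ be a nonrandom family of functions $w:\widehat G\to\mathbb C$ with $w(1)=0$, such that $\log|\cW|\le t^{1-\eta}(\log N)^b$. With overwhelming probability, for all $w\in\cW$,
\begin{equation}\label{e:product}
\Bigl|\sum_\chi w(\chi)\Pi_m(\chi)\Bigr|\lesssim t^{(1-\eta)/2}\|w\|_2+t^{-m\eta/4}\|w\|_1 .
\end{equation}
\end{lemma}

Apart from the classical inequalities of Hoeffding, Chernoff and Bernstein, the proof uses one known result. It is the restricted isometry theorem of Rudelson and Vershynin \cite{RV}, in the form of \cite[Theorem~12.31]{FR}, applied to the orthonormal system of characters. We need only its upper bound.

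\begin{lemma}[\cite{RV,FR}]\label{l:RIP}
There is an absolute constant $C_0$ with the following property. Put $M=\lfloor t/(C_0\log^4N)\rfloor$. With probability at least $1-N^{-\log^3N}$, for every $\Lambda\subset\widehat G$ with $|\Lambda|\le M$, the matrix $(\chi(s_i))_{i\le t,\,\chi\in\Lambda}$ has operator norm at most $\sqrt{2t}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{l:product}]
We use induction on $m$, for all $b$ at once. The case $m=0$ is trivial. Let $m\ge1$ and put
\[
p=t^{1-\eta}(\log N)^{b+2},\qquad v_w=\|w\Pi_{m-1}\|_2 .
\]
For $\chi\ne1$, Hoeffding's inequality gives $\Prob\{|\sigma_j(\chi)|>\log N\}\le4e^{-(\log N)^2/4}$. So, with overwhelming probability,
\begin{equation}\label{e:v}
v_w\le(\log N)^{m-1}\|w\|_2\qquad\text{for all }w\in\cW.
\end{equation}
For $P\subset I_m$ write $\beta_P(\chi)=t^{-1/2}\sum_{i\in P}\chi(s_i)$.

\medskip\noindent\emph{Step 1: small summands.}
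We split a sum into small and large terms, in the manner of \cite{FKS}. Condition on the $s_i$ with $i\notin I_m$. Fix $w\in\cW$ with $v=v_w>0$, and define
\[
g(x)=\sum_\chi w(\chi)\Pi_{m-1}(\chi)\chi(x).
\]
For uniform $s\in G$ we have $\E g(s)=0$ and $\E|g(s)|^2=v^2$. Moreover,
\[
\sum_\chi w\Pi_m=t^{-1/2}\sum_{i\in I_m}g(s_i).
\]
Put $\lambda=v\sqrt{t/p}$ and $P_w=\{i\in I_m:|g(s_i)|>\lambda\}$. By Chebyshev's inequality, the binomial variable $|P_w|$ has mean at most $p$. By Chernoff's inequality,
\[
\Prob\{|P_w|>6p\}\le(e/6)^{6p}\le e^{-2p}.
\]

Let $g_0=g\ind\{|g|\le\lambda\}$. Since $g$ has mean zero,
\[
t\,|\E g_0(s)|\le tv^2/\lambda=v\sqrt{pt}.
\]
Consider the real part of $\sum_{i\in I_m}(g_0(s_i)-\E g_0(s))$. Its variance is at most $tv^2$, and its terms are bounded by $2\lambda$. By Bernstein's inequality, its absolute value exceeds $y=5v\sqrt{pt}$ with probability at most
\[
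2\exp\Bigl(-\frac{y^2}{2tv^2+4\lambda y/3}\Bigr)=2e^{-75p/26}\le2e^{-2p}.
\]
The imaginary part obeys the same bound. Now $|\cW|\le e^p$ and $5\sqrt2+1<9$. Hence, except with probability $5e^{-p}$, every $w\in\cW$ satisfies
\begin{equation}\label{e:step1}
|P_w|\le6p,\qquad
\Bigl|\sum_\chi w\Pi_m-\sum_\chi w\Pi_{m-1}\beta_{P_w}\Bigr|\le9v_w\sqrt p .
\end{equation}
If $v_w=0$, this holds with $P_w=\emptyset$.

\medskip\noindent\emph{Step 2: large frequencies of the large summands.}
Assume the event of Lemma~\ref{l:RIP}. Let $P\subset I_m$ with $|P|\le6p$. Applying the transposed matrix to $\ind_P$ gives
\begin{equation}\label{e:dual}
\sum_{\chi\in\Lambda}|\beta_P(\chi)|^2\le2|P|\le12p\qquad\text{whenever }|\Lambda|\le M.
\end{equation}
Put $\Lambda_P=\{\chi:|\beta_P(\chi)|>t^{-\eta/4}\}$. If $|\Lambda_P|\ge M$, then \eqref{e:dual}, applied to $M$ elements of $\Lambda_P$, gives $Mt^{-\eta/2}\le12p$. This is false for large $N$, since $Mt^{-\eta/2}=t^{1-\eta/2+o(1)}$ and $p=t^{1-\eta+o(1)}$. So \eqref{e:dual} applies to $\Lambda_P$ itself. By the Cauchy--Schwarz inequality,
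\begin{equation}\label{e:step2}
\Bigl|\sum_{\chi\in\Lambda_P}w\Pi_{m-1}\beta_P\Bigr|\le v_w\sqrt{12p}
\end{equation}
for all such $P$ and all $w\in\cW$.

\medskip\noindent\emph{Step 3: the other frequencies.}
The set $P_w$ depends on all the blocks $I_1,\dots,I_m$. To remove this dependence, we include every candidate for it in a new family,
\[
\cW'=\bigl\{w\beta_P\ind_{\widehat G\setminus\Lambda_P}:\ w\in\cW,\ P\subset I_m,\ |P|\le6p\bigr\}.
\]
This family is determined by the $s_i$ with $i\in I_m$, so it is independent of $\Pi_{m-1}$. Its members vanish at the trivial character, and
\[
\log|\cW'|\le p+6p\log(t+1)\le t^{1-\eta}(\log N)^{b+4}.
\]
The member $w'$ made from $w$ and $P$ satisfies $|w'|\le t^{-\eta/4}|w|$ pointwise. Condition on the $s_i$ with $i\in I_m$, and apply the induction hypothesis to $\cW'$. With overwhelming probability, for all $w$ and $P$,
\begin{equation}\label{e:step3}
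\Bigl|\sum_{\chi\notin\Lambda_P}w\Pi_{m-1}\beta_P\Bigr|
\lesssim t^{(1-\eta)/2}\|w\|_2+t^{-m\eta/4}\|w\|_1 .
\end{equation}
Take $P=P_w$ in \eqref{e:step2} and \eqref{e:step3}. Together with \eqref{e:v} and \eqref{e:step1}, these bounds give \eqref{e:product}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $m$ be the least even integer with $m\ge2\gamma/\eta$. Then
\begin{equation}\label{e:m}
2\le m\le4\gamma/\eta,\qquad t^{-m\eta/4}\le N^{-1/2}.
\end{equation}
Since $m$ takes boundedly many values, we may treat it as fixed. Let $\mathcal F$ be the set of all $f\ge0$ with $\|f\|_2=1$ and $|\supp f|\le a_*$. For $f\in\mathcal F$, the function $\rho_f=|\hat f|^2/N$ is a probability distribution on $\widehat G$.

The theorem rests on two lemmas. The first bounds the products \eqref{e:sigma} on sparse functions. The second compares a power with its multilinear part.

\begin{lemma}\label{l:sparse}
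For any disjoint nonrandom $I_1,\dots,I_m$, with overwhelming probability,
\[
\sup_{f\in\mathcal F}\Bigl|\sum_{\chi\ne1}\rho_f(\chi)\Pi_m(\chi)\Bigr|\lesssim t^{-\eta/2}.
\]
\end{lemma}

\begin{lemma}\label{l:hermite}
Let $m\ge2$ be even and let $t$ be large in terms of $m$. For $z\in[-1,1]^t$ put
\[
u(z)=\sum_iz_i,\qquad Q(z)=\sum_{i_1,\dots,i_m\ \mathrm{distinct}}z_{i_1}\cdots z_{i_m}.
\]
Then $(u(z)^2/3)^{m/2}\le Q(z)+2(9mt)^{m/2}$.
\end{lemma}

We first deduce the theorem. Let $z(\chi)$ denote either $(\operatorname{Re}\chi(s_i))_{i\le t}$ or $(\operatorname{Im}\chi(s_i))_{i\le t}$, with the same choice for all $\chi$. Put
\[
Y=\sup_{f\in\mathcal F}\Bigl|\sum_{\chi\ne1}\rho_f(\chi)Q(z(\chi))\Bigr|.
\]
We decouple by a random partition; compare \cite{dlPG}. Assign each index $i\le t$ independently and uniformly to one of the sets $I_1,\dots,I_m$, and let $\E_I$ denote the average over assignments. Given distinct indices $i_1,\dots,i_m$ lie in $I_1,\dots,I_m$ respectively with probability $m^{-m}$. Therefore
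\[
Q(z)=m^m\,\E_I\prod_{j=1}^m\sum_{i\in I_j}z_i .
\]
For $z=z(\chi)$, the $j$th factor equals $\sqrt t$ times the real or the imaginary part of $\sigma_j(\chi)$. So the product is a combination of $2^m$ terms $\sigma_1'\cdots\sigma_m'$, where $\sigma_j'\in\{\sigma_j,\overline{\sigma_j}\}$. The coefficients have modulus $2^{-m}t^{m/2}$ and do not depend on $\chi$.

Conjugating $\sigma_j$ amounts to replacing $s_i$ by $-s_i$ for $i\in I_j$, which preserves the joint law. Thus Lemma~\ref{l:sparse} applies to each term. On its exceptional event we use $|\Pi_m|\le t^{m/2}$. It follows that $\E Y\lesssim t^{m/2}t^{-\eta/2}$. By Markov's inequality, with high probability $Y\le t^{m/2}$ for both choices of $z$.

On this event, Lemma~\ref{l:hermite} gives, for every $f\in\mathcal F$,
\[
\sum_{\chi\ne1}\rho_f(\chi)\bigl(u(z(\chi))^2/3\bigr)^{m/2}\le t^{m/2}+2(9mt)^{m/2}\le3(9mt)^{m/2}.
\]
By H\"older's inequality,
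\[
\sum_{\chi\ne1}\rho_f(\chi)\,u(z(\chi))^2\le3\cdot3^{2/m}\cdot9mt\le81mt .
\]
The trivial character has weight $\rho_f(1)=\|f\|_1^2/N\le a_*/N\le1/t$. Add the bounds for the real and imaginary parts. Parseval's identity and \eqref{e:m} give
\[
\|Tf\|_2^2=\sum_\chi\rho_f(\chi)\Bigl|\sum_i\chi(s_i)\Bigr|^2\le t+162mt\le\frac{700\gamma}{\eta}\,t .
\]
Since $|Tf|\le T|f|$, this proves \eqref{e:main} for all $f$. The bound on $|A+S|$ follows from \eqref{e:CS}. \qed

\begin{proof}[Proof of Lemma~\ref{l:sparse}]
Define
\[
\tau(x)=\frac1N\sum_{\chi\ne1}\Pi_m(\chi)\chi(x),\qquad
\tau(A,B)=\sum_{x\in A,\ y\in B}\tau(x-y).
\]
The quantity to be bounded is $\sum_{x,y}f(x)f(y)\tau(x-y)$. We pass from large sets to small samples by averaging. For similar uses of sampling, see \cite{Alon,AP,KZ}.

Let $L=\lceil t^{1-\eta}\rceil$. To each $(x_1,\dots,x_L,y_1,\dots,y_L)\in G^{2L}$ attach the function
\[
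w(\chi)=\frac{\ind\{\chi\ne1\}}{NL^2}\sum_{i,j\le L}\chi(x_i-y_j).
\]
These functions form a nonrandom family $\cW$ with $\log|\cW|\le2L\log N$. By orthogonality of characters,
\[
\|w\|_2^2\le\frac{R}{NL^4},\qquad R=\#\{(i,j,i',j'):x_i-y_j=x_{i'}-y_{j'}\}.
\]
Also $t^{-m\eta/4}\|w\|_1\le\|w\|_2$, by \eqref{e:m} and the Cauchy--Schwarz inequality. Apply Lemma~\ref{l:product} with $b=2$. With overwhelming probability, for all points of $G^{2L}$,
\begin{equation}\label{e:sample}
\Bigl|\frac1{L^2}\sum_{i,j\le L}\tau(x_i-y_j)\Bigr|^2\lesssim\frac{R}{NL^3}.
\end{equation}

Fix an outcome for which \eqref{e:sample} holds, and let $A,B$ be nonempty sets of size at most $a_*$. Draw the $x_i$ uniformly from $A$ and the $y_j$ uniformly from $B$, all independently. The average in \eqref{e:sample} then has expectation $\tau(A,B)/(|A||B|)$. Separate the quadruples according to whether $i=i'$ and whether $j=j'$. This gives
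\[
\E R\le L^2+\frac{L^3}{|A|}+\frac{L^3}{|B|}+\frac{L^4}{|A|}.
\]
By Jensen's inequality and \eqref{e:astar},
\begin{equation}\label{e:sets}
\frac{|\tau(A,B)|^2}{|A||B|}\lesssim\frac{|A||B|\,\E R}{NL^3}
\le\frac{a_*^2}{NL}+\frac{2a_*}N+\frac{a_*L}N\le5t^{-\eta}.
\end{equation}

Finally let $f\in\mathcal F$ and $A_h=\{f>h\}$. Then $f=\int_0^1\ind_{A_h}\,dh$ and $|A_h|\le\min\{a_*,h^{-2}\}$. Hence $\int_0^1|A_h|^{1/2}\,dh\le1+\log N$. By \eqref{e:sets},
\[
\Bigl|\sum_{x,y}f(x)f(y)\tau(x-y)\Bigr|\le\int_0^1\!\!\int_0^1|\tau(A_h,A_{h'})|\,dh\,dh'\lesssim t^{-\eta/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:hermite}]
Write $u=u(z)$ and $p_j=\sum_iz_i^j$, so that $|p_j|\le t$ and $p_2\ge0$. The classical formula for elementary symmetric polynomials in terms of power sums reads
\[
Q(z)=\sum_{\pi}\operatorname{sgn}(\pi)\prod_{c}p_{|c|},
\]
where $\pi$ runs over the permutations of $\{1,\dots,m\}$ and $c$ over the cycles of $\pi$. The permutations whose cycles all have length at most $2$ contribute
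\[
H=\sum_{j=0}^{m/2}\frac{(-1)^jm!}{j!\,2^j(m-2j)!}\,u^{m-2j}p_2^{\,j}=\prod_{j=1}^{m/2}(u^2-p_2\xi_j^2).
\]
Here $\pm\xi_j$ are the zeros of the $m$th monic Hermite polynomial for the standard normal law. They are the eigenvalues of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{m-1}$. Thus $\xi_j^2\le4m$.

Put $U=\max\{|u|,\sqrt t\}$. Then $|p_j|\le U^j$ for $j=1,2$, and $|p_j|\le t^{-1/2}U^j$ for $j\ge3$. Consequently
\[
|Q(z)-H|\le m!\,t^{-1/2}U^m .
\]
If $u^2\ge8mt$, then $U=|u|$ and $H\ge(u^2/2)^{m/2}$. So $Q(z)\ge(u^2/3)^{m/2}$ for large $t$. If $u^2<8mt$, then both $|H|$ and $U^m$ are at most $(8mt)^{m/2}$. So for large $t$, both $|Q(z)|$ and $(u^2/3)^{m/2}$ are at most $(9mt)^{m/2}$. The claim holds in either case.
\end{proof}

\subsection{Proof of Proposition \ref{p:layers}}

Note that $\ell\le\Gamma$. Let $A$ be the set of sums $\sum_{j\in J}s_j$ over the $\ell$-element sets $J\subset\{1,\dots,t\}$. Two different sets $J$ give the same sum with probability $1/N$. The expected number of coinciding pairs is therefore at most $\binom t\ell^2/N\le\binom t\ell/t$. By Markov's inequality, with high probability $|A|=(1-o(1))\binom t\ell$. Also $|A|\le t^\ell$.

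An element of $A+S$ has the form $s_i+\sum_{j\in J}s_j$. Treating $i\notin J$ and $i\in J$ separately, we get
\[
|A+S|\le\binom t{\ell+1}+\ell\binom t\ell=(1+o(1))\frac{t|A|}{\ell+1}.
\]
This proves the proposition. \qed

\subsection{Proof of Theorem \ref{t:exact}}

The upper bound follows from Proposition~\ref{p:layers}, since $\varphi$ is nonincreasing. For the lower bound put $k=\ell+1$, so that $t^{2k}\le N/t$. Say that a $k$-element set $J\subset\{1,\dots,t\}$ \emph{represents} $x\in G$ if
\begin{equation}\label{e:rep}
x=\sum_{j\in J}s_j-s_{i_1}-\dots-s_{i_k}
\end{equation}
for some indices $i_1,\dots,i_k\notin J$, not necessarily distinct.

Let $d=\lfloor\Gamma\rfloor+1$ and $K=\binom{2kd}{k}$. We claim that with high probability no $x$ is represented by more than $K$ sets. If some $x$ is, we can choose $d$ equations \eqref{e:rep} one after another, so that in each of them $J$ contains an index absent from the earlier equations. This is possible because the earlier equations use fewer than $2kd$ indices. The new index has coefficient $1$ in its equation, so a given system of this kind holds with probability $N^{-d}$. The claim thus fails with probability at most
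\[
N\,(t^{2k}/N)^d\le Nt^{-d}\to0 .
\]

Assume the claim. Fix $\delta\in(0,1)$, and suppose that a nonempty set $A$ has $|A+S|\le(1-\delta)t|A|/k$. Form the bipartite multigraph on copies of $A$ and $A+S$, in which $x\in A$ is joined to $x+s_i$ by an edge with label $i$. It has $t|A|$ edges, and the edges at any one vertex have distinct labels. Repeatedly delete vertices of $A$ of degree less than $\delta t$, and vertices of $A+S$ of degree at most $k$. If every vertex were deleted, the number of edges would be less than $\delta t|A|+k|A+S|\le t|A|$. So a nonempty subgraph remains, with degrees at least $\delta t$ on the first side and at least $k+1$ on the second.

Fix a vertex $x_0\in A$ of this subgraph, and construct walks in $k$ rounds. In round $r$, leave $x_{r-1}$ by an edge whose label $j_r$ has not yet appeared in the walk. There are at least $\delta t-2k$ choices. Then return to a vertex $x_r\in A$ by an edge with label $i_r\notin\{j_1,\dots,j_r\}$. Such an edge exists because $r\le k$.

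The set $J=\{j_1,\dots,j_k\}$ contains none of the $i_r$, so it represents $x_k-x_0$. At least $(\delta t-2k)^k/k!$ different sets $J$ arise, and each endpoint $x_k$ accounts for at most $K$ of them. Hence
\[
|A|\ge\frac{(\delta t-2k)^k}{k!\,K}.
\]
For large $N$ this exceeds $a$, since $a=o(t^k)$. Thus $\varphi(a)>(1-\delta)/k$ with high probability. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{c:full}]
Take $\Gamma=3$ and $\eta=\varepsilon$. Since $(1/3+\varepsilon)(3-2\varepsilon)\ge1$, we have $t^{3-2\eta}\ge N$, and so $a_*=N/t$. By Theorem~\ref{t:main}, $|A+S|\ge\varepsilon t|A|/2100$ for $|A|\le N/t$. If $A$ is larger, apply this to a subset of size $\lfloor N/t\rfloor\ge N/(2t)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:profile}]
Only boundedly many values of $\ell$ occur below, so the events that we use hold together with high probability. Put $\theta=\log a/\log t$. Proposition~\ref{p:layers} with $\ell=\lfloor\theta\rfloor$ gives
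\[
\varphi(a)\le\frac{1+o(1)}{\lfloor\theta\rfloor+1}\le\frac3{1+\theta}.
\]
For the lower bound take $\ell=\lfloor\theta\rfloor+1$. If $2\ell+3\le\gamma$, then Theorem~\ref{t:exact} gives
\[
\varphi(a)\ge\varphi(t^\ell)\ge\frac1{2(\ell+1)}\ge\frac1{4(1+\theta)}.
\]
Otherwise $\gamma<2\theta+5\le5(1+\theta)$, and Theorem~\ref{t:main} gives $\varphi(a)\ge\eta/(3500(1+\theta))$.
\end{proof}

\section*{Appendix}

We justify the statement in Section~\ref{s:intro} that the eigenvalue bound needs its logarithm. In particular, Theorem~\ref{t:main} is false without a restriction on the support. The argument is standard.

\begin{propA}
Let $G=(\mathbb Z/2\mathbb Z)^n$ and let Assumption~\ref{a:basic} hold. With high probability, some character $\chi\ne1$ satisfies $\sum_i\chi(s_i)\ge\sqrt{t\log N}$.
\end{propA}

\begin{proof}
For $\chi\ne1$, the sum consists of $t$ independent fair signs. Since $\log N=t^{o(1)}$, the de Moivre--Laplace estimate for moderate deviations shows that it reaches $\sqrt{t\log N}$ with probability $q=N^{-1/2+o(1)}$. Two distinct nontrivial characters of this group are independent as random variables on $G$, so the sums are pairwise independent. The number of sums that reach $\sqrt{t\log N}$ therefore has mean $(N-1)q\to\infty$ and variance at most its mean. By Chebyshev's inequality it is positive with high probability.
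\end{proof}

\end{document}
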